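\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\graph}{{\sf G}}
\newcommand{\connect}{{\sf C}}
\newcommand{\dist}{{\sf d}}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Typical distances in robust preferential attachment networks\\ with an arbitrary concave attachment rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
At power law exponent three, distances in a preferential attachment network are sensitive to lower order terms in the attachment rule. Dereich, M\"onch and M\"orters determined them for one family of rules and left open the problem of finding a general formula. We solve this problem for every concave rule and prove three results. (1)~At exponent three, the typical distance in the network of size $n$ is asymptotic to $2\sum_{k\le\sqrt n}(k\log S_k)^{-1}$, where $S_k=\sum_{j\le k}\sqrt{\mu_{\ge j}}$ and $\mu$ is the asymptotic indegree distribution. (2)~A continuum of scales between $\log\log n$ and $\log n/\log\log n$ occurs, including $(\log n)^\beta$ for each $\beta\in(0,1)$. (3)~A single integral gives the typical distance throughout the robust regime, with an explicit error term. The error is tight for all concave rules with exponent below three, and for some with exponent equal to three. The proofs adapt the spectral estimates of Eckhoff and M\"orters for networks whose oldest vertices have been removed, letting the set of removed vertices change with the length of the path.
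\end{abstract}

\noindent
{\bf Key words:} Preferential attachment, concave attachment rule, typical distance, critical exponent, ultrasmall network, killed branching random walk, spectral radius.\\[0.2cm]
{\bf Mathematics Subject Classification (2020):} Primary 05C80; Secondary 05C12, 60C05, 60J85.

\section{Introduction}

\subsection{Motivation}

The distance between two typical vertices of a scale-free network changes its order of magnitude when the power law exponent $\tau$ of the degrees crosses the value three. For $\tau>3$ it is of order $\log n$, where $n$ is the number of vertices. In preferential attachment models with fixed outdegree this goes back to Dommers, van der Hofstad and Hooghiemstra~\cite{DHH}, and the constant was identified by van der Hofstad and Zhu~\cite{HZ}. For $2<\tau<3$ the distance is asymptotic to $4\log\log n/|\log(\tau-2)|$, see \cite{DHH}, Dereich, M\"onch and M\"orters~\cite{DMM12}, and M\"onch~\cite{Moench}. Jorritsma and Komj\'athy~\cite{JK} showed that the fluctuations around this value are tight when the attachment rule is affine.
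\smallskip

At $\tau=3$ the exponent no longer determines the answer. Bollob\'as and Riordan~\cite{BR} found distances asymptotic to $\log n/\log\log n$ in the model of Barab\'asi and Albert~\cite{BA}. The work closest to ours is that of Dereich, M\"onch and M\"orters~\cite{DMM17}. They let a vertex of indegree $k$ attract new edges at a rate $f(k)$ satisfying
\begin{equation}\label{eq:DMM}
f(k)=\frac k2+\frac\alpha2\,\frac{k}{\log k}+o\Big(\frac{k}{\log k}\Big),\qquad \alpha>0,
\end{equation}
and prove that typical distances are asymptotic to $\frac1{1+\alpha}\log n/\log\log n$. They expect other scales to occur for other rules. However, they write that a formula relating the typical distance explicitly to $f$ or to the degree distribution ``seems presently out of reach for nonlinear preferential attachment models'' \cite[Section~2]{DMM17}. We are not aware of a later solution of this problem.
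\smallskip

The purpose of this paper is to provide the formula. It holds for every concave rule, with no regularity assumption on the lower order terms. Our starting point is the work of Eckhoff and M\"orters~\cite{EM} on targeted attacks. They describe a network deprived of its oldest vertices by a branching random walk between two killing boundaries. They estimate the spectral radius of its mean operator from the observation that successful ancestral lines jump back and forth between the boundaries. We use this idea in the undamaged network. A small neighbourhood of a typical vertex contains no very old vertex, so it grows as if the network had been attacked, and the extent of this fictitious attack shrinks as the neighbourhood grows.

\subsection{Mathematical framework}

We work with the model of Dereich and M\"orters~\cite{DM09,DM13}, which is also the model of \cite{DMM17,EM}. An \emph{attachment rule} is a concave function $f\colon\N_0\to(0,\infty)$ with $f(0)\le1$ and $\bar\gamma:=f(1)-f(0)<1$. Its increments decrease to
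\[
\gamma:=\lim_{k\to\infty}\frac{f(k)}k\le\bar\gamma .
\]
The graph $\graph_n$ has vertex set $[n]=\{1,\dots,n\}$, and $\graph_1$ has no edges. Write $Z[v,t]$ for the indegree of $v$ in $\graph_t$. Given $\graph_t$, the vertex $t+1$ sends an edge to each $v\le t$ independently with probability
\[
\frac{f(Z[v,t])}{t},
\]
which is at most one by our assumptions. We write $\dist_n$ for the graph distance in $\graph_n$, ignoring the orientation of edges. A sequence of events holds \emph{with high probability} if its probabilities tend to one.
\smallskip

By \cite{DM09} the empirical indegree distribution converges to the law $\mu$ with tails
\[
\mu_{\ge k}=\prod_{i=0}^{k-1}\frac{f(i)}{1+f(i)},\qquad k\in\N_0 .
\]
For $\gamma>0$ this is a power law with exponent $\tau=1+1/\gamma$. Throughout the paper we assume that $\gamma\ge\frac12$, that is $\tau\le3$. This is the \emph{robust} regime, in which the giant component survives percolation with any positive retention probability. Let $\connect_n$ be a largest component of $\graph_n$, and $\connect_n'$ a second largest. We use the following result of \cite{DM13}: there is $\zeta=\zeta(f)>0$ such that
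\begin{equation}\label{eq:giant}
\frac{|\connect_n|}n\to\zeta\qquad\text{and}\qquad\frac{|\connect'_n|}n\to0\qquad\text{in probability.}
\end{equation}
The \emph{typical distance} is $\dist_n(V_n,W_n)$, where $V_n$ and $W_n$ are chosen independently and uniformly from $\connect_n$. For random quantities, $\sim$ means that the ratio tends to one in probability. We write $\asymp$ if a ratio is bounded away from zero and infinity.

\subsection{Statement of the main results}

Our first theorem solves the problem of \cite{DMM17}. It is expressed through the sums
\[
S_k:=\sum_{j=0}^k\sqrt{\mu_{\ge j}}=\sum_{j=0}^k\,\prod_{i=0}^{j-1}\sqrt{\frac{f(i)}{1+f(i)}} .
\]

\begin{theorem}{\bf (Distances at criticality)}\label{thm:crit}
For every attachment rule with $\gamma=\frac12$,
\[
\dist_n(V_n,W_n)\sim 2\sum_{1\le k\le\sqrt n}\frac1{k\log S_k}\qquad\text{as }n\to\infty .
\]
\end{theorem}

Thus the degree distribution enters through the square roots of its tail probabilities, and not through its truncated second moment.
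\smallskip

Theorem~\ref{thm:crit} follows from a more precise result that covers the whole robust regime. Extend $f$ to $[0,\infty)$ by linear interpolation, and define functions on $[0,\infty)$ by
\begin{equation}\label{eq:defs}
\Phi(z):=\int_0^z\frac{du}{f(u)},\qquad
\psi(x):=\frac{f(\Phi^{-1}(x))}{f(0)}\,e^{-x/2},\qquad
\Psi(x):=\int_0^x\psi(y)\,dy .
\end{equation}
We call $\Psi$ the \emph{growth function} and put $s:=\log\Psi$. Lemma~\ref{lem:growth} shows that $s$ is concave, that $s(x)\ge\log x$, and that $s'(x)\to\gamma-\frac12$. We may therefore fix $x_0\ge1$ with $s(x_0)\ge1$ and $s'(x_0)<\frac12$. With $\theta(\eta):=2\eta/\artanh(2\eta)$ for $0<\eta<\frac12$, and $\theta(0):=1$, let
\[
D_n:=\int_{x_0}^{\log n}\frac{\theta(s'(x))}{s(x)}\,dx
\qquad\text{and}\qquad
R_n:=\int_{x_0}^{\log n}\frac{dx}{s(x)^2}.
\]

\begin{theorem}{\bf (Distances in the robust regime)}\label{thm:main}
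For every attachment rule with $\gamma\in[\frac12,1)$ there is a constant $C$ with the following property. For each $\eps>0$ there is $C_\eps$ such that, for all large $n$,
\[
\P\big(|\dist_n(V_n,W_n)-D_n|\le CR_n+C_\eps\big)\ge1-\eps .
\]
\end{theorem}

As $s(x)\to\infty$ and $s(x)=O(x)$, we always have $D_n\to\infty$ and $R_n=o(D_n)$. In many cases $R_n$ is even bounded.

\begin{corollary}{\bf (Tight fluctuations)}\label{cor:tight}
If $\int_{x_0}^\infty s(x)^{-2}\,dx<\infty$, then $\dist_n(V_n,W_n)-D_n$ is tight. This applies to every attachment rule with $\gamma>\frac12$, and then $D_n\sim4\log\log n/\log\frac\gamma{1-\gamma}$.
\end{corollary}

\begin{proof}
The first claim is a special case of Theorem~\ref{thm:main}. If $\gamma>\frac12$, then $s(x)\sim(\gamma-\frac12)x$ and $\theta(s'(x))\to(4\gamma-2)/\log\frac\gamma{1-\gamma}$.
\end{proof}

For $\gamma>\frac12$ the leading order was known, and the new point is tightness for nonlinear concave rules. When $R_n\to\infty$ we do not claim that the error term is optimal.

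\subsection{The range of possible scales}

If $\gamma=\frac12$, then $D_n\sim\int_{x_0}^{\log n}dx/s(x)$ with $\log x\le s(x)=o(x)$. Hence the typical distance is of larger order than $\log\log n$, and at most $(1+o(1))\log n/\log\log n$. The next two results show how the space between these bounds is filled.

\begin{corollary}{\bf (Examples)}\label{cor:examples}
Let $f$ be an attachment rule with $f(k)=\frac k2+(\frac\alpha2+o(1))\,k/\varpi(k)$.
\begin{itemize}
\item[(a)] If $\varpi(k)=\log k$ and $\alpha\ge0$, then $\displaystyle\dist_n(V_n,W_n)\sim\frac1{1+\alpha}\,\frac{\log n}{\log\log n}$.
\item[(b)] If $\varpi(k)=(\log k)^\beta$ with $0<\beta<1$, and $\alpha>0$, then $\displaystyle\dist_n(V_n,W_n)\sim\frac{2(1-\beta)}{\alpha\beta}\Big(\frac{\log n}2\Big)^\beta$.
\item[(c)] If $\varpi(k)=\log\log k$ and $\alpha>0$, then $\displaystyle\dist_n(V_n,W_n)\sim\frac1\alpha(\log\log n)^2$.
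\end{itemize}
In case (b) with $\beta<\frac12$, and in case (c), the sequence $\dist_n(V_n,W_n)-D_n$ is tight.
\end{corollary}

Part (a) with $\alpha>0$ is the theorem of \cite{DMM17} for the rules \eqref{eq:DMM}. We include it for comparison.

\begin{corollary}{\bf (Prescribed scales)}\label{cor:scales}
Let $r\colon[0,\infty)\to[0,\infty)$ be concave and increasing, with $r(0)=0$, $r(x)/x\to0$ and $r(x)/\log x\to\infty$. Then there is an attachment rule with $\gamma=\frac12$ for which
\[
\dist_n(V_n,W_n)\sim\int_1^{\log n}\frac{dx}{r(x)} .
\]
\end{corollary}

\subsection{Main ideas of the proofs}

This section is informal. Give vertex $v$ the position $\log(n/v)$, so that old vertices lie far from the origin. Up to constant factors and a change of weights, the mean offspring operator of the neighbourhood of a vertex has the kernel $\psi(|x-y|)$. Removing the oldest $\eps n$ vertices restricts this kernel to $[0,L]$, where $L=\log(1/\eps)$.

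The spectral radius of the restricted operator is of order $\Psi(L)$. The upper bound comes from row sums. The lower bound comes from a test function with one bump at each end of the interval, of width proportional to $\Psi(L)/\psi(L)$. For affine rules $\Psi(L)$ is of order $\log(1/\eps)$ if $\gamma=\frac12$, and of order $\eps^{1/2-\gamma}$ if $\gamma>\frac12$. These are the orders found in \cite{EM}, where the two-bump picture originates.
\smallskip

In the undamaged network, the effective boundary $L$ is the largest position reached so far. An optimal path alternates between this boundary and the young vertices near the origin. In two steps it moves the boundary to the position $L'$ with
\[
e^{(L'-L)/2}\asymp\Psi(L)\Psi(L') .
\]
The number of steps needed to reach position $\log n$ is then close to $D_n/2$. The unknown constant in each step accounts for the error $R_n$.
\smallskip

For the lower bound on distances we count paths that stay below a moving boundary, a method taken from \cite{DMM12}. The new ingredient is a time-dependent version of the two-bump function, which is superharmonic for every concave rule. For the upper bound we first show that the network contains a graph with independent edges and the same kernel, up to a constant. We then run the alternating exploration backwards, from one very old vertex until a positive fraction of the network is covered. Typical vertices are attached to this set by sprinkling, much as in the argument of Du, Gong, Li and Zhu~\cite{DGLZ} for the diameter.

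\subsection{Overview}

Section~\ref{sec:reduction} states three propositions, derives Theorem~\ref{thm:main} from them, and collects the properties of the growth function. The two propositions on distances are proved in Section~\ref{sec:moving}. Both rest on the remaining one, a comparison with independent edges, whose proof is deferred to Section~\ref{sec:comparison}. Section~\ref{sec:critical} specialises to $\gamma=\frac12$ and proves Theorem~\ref{thm:crit} and Corollaries~\ref{cor:examples} and~\ref{cor:scales}.

\section{Distances and the growth function}\label{sec:reduction}

From now on $c$ and $C$ denote positive constants that depend only on $f$ and may change from line to line.

\subsection{The approximating kernel}

For $v\in[n]$ define the \emph{position} $x_v:=\log(n/v)$ and the \emph{score} $a_v:=e^{x_v/2}$. The score $a(B)$ of a set $B$ is the sum of the scores of its elements. Note that $a_v^2/n=1/v$. Let
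\[
q(v,w):=\frac{\psi(|x_v-x_w|)}{\sqrt{vw}}=\psi(|x_v-x_w|)\,\frac{a_va_w}n,
\qquad
\Lambda:=\sum_{v=1}^n\frac1v\,\delta_{x_v}.
\]
Lemma~\ref{lem:growth}\,(i) below gives $\psi(x)\le e^{x/2}$, so $q\le1$. The kernel $q$ controls the network from both sides.

\begin{proposition}\label{pro:compare}
There are constants $C_0\ge1$ and $c_0\in(0,1]$ such that the following holds for all $n$.
\begin{itemize}
\item[(a)] For distinct $v_0,\dots,v_k\in[n]$, the path $(v_0,\dots,v_k)$ is present in $\graph_n$ with probability at most $\prod_{i=1}^kC_0\,q(v_{i-1},v_i)$.
\item[(b)] There is a random set $\mathcal A\subseteq[n]$ that contains each vertex independently with probability at least $\frac12$ and has the following property. Given $\mathcal A$, the graph $\graph_n$ stochastically dominates the graph on $\mathcal A$ in which distinct vertices $v,w$ are joined independently with probability $c_0\,q(v,w)$.
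\end{itemize}
\end{proposition}

Parts (a) and (b) lead to the following two statements, respectively.

\begin{proposition}\label{pro:lower}
There is $C$ such that for each $\eps>0$ there is $C_\eps$ with the following property. If $V,W$ are independent and uniform on $[n]$, then $\P(\dist_n(V,W)\le D_n-CR_n-C_\eps)\le\eps$ for all large $n$.
\end{proposition}

\begin{proposition}\label{pro:ball}
There are $c,C$ such that, with high probability, some ball of radius $\frac12D_n+CR_n$ in $\graph_n$ contains at least $cn$ vertices.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:giant}, $|\connect_n|\ge\zeta n/2$ with high probability. On this event the conditional law of $(V_n,W_n)$ is at most $4/\zeta^2$ times the uniform law on $[n]^2$. The lower bound therefore follows from Proposition~\ref{pro:lower}.
\smallskip

For the upper bound fix $\delta\in(0,\frac12)$ and $M\in\N$, and let $n'=\lfloor(1-\delta)n\rfloor$. Since $D_n$ and $R_n$ increase with $n$, Proposition~\ref{pro:ball} shows that, with high probability, $\graph_{n'}$ has a vertex $o$ and a set $N$ of at least $cn$ vertices within distance $\varrho:=\frac12D_n+CR_n$ of $o$. Condition on such a graph $\graph_{n'}$ with $|\connect_{n'}|\ge M$. Every $u\in\connect_{n'}$ has a set $B_u$ of $M$ vertices of $\graph_{n'}$ within distance $M$.

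Suppose that $B_u\cap N=\emptyset$. The edges between $(n',n]$ and $[n']$ dominate an independent family in which each edge has probability $f(0)/n$. In this family each $w\in(n',n]$ is joined to both $B_u$ and $N$ with probability at least $cM/n$ when $n$ is large, independently for different $w$. Hence
\[
\P\big(\dist_n(u,o)>\varrho+M+2\,\big|\,\graph_{n'}\big)\le e^{-c\delta M}.
\]
This bound is trivially true if $B_u$ meets $N$.

By \eqref{eq:giant}, with high probability $\connect_{n'}\subseteq\connect_n$ and $|\connect_n\setminus\connect_{n'}|\le2\delta n$. Consequently, with probability at least
\[
1-\frac2\zeta\big(2\delta+e^{-c\delta M}\big)-o(1),
\]
the vertex $V_n$ is within distance $\varrho+M+2$ of $o$. The same holds for $W_n$. Choose $\delta$ small and then $M$ large, and apply the triangle inequality.\qed

\subsection{Analysis of the growth function}

Write $\Omega:=\Psi/\psi=1/s'$. This function gives the width of the two bumps.

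\begin{lemma}\label{lem:growth}
\begin{itemize}
\item[(i)] The function $\log\psi$ is concave and vanishes at zero. Its slope lies in $[\gamma-\frac12,\bar\gamma-\frac12]\subset[0,\frac12)$ and tends to $\gamma-\frac12$. In particular, $\psi$ is non-decreasing and $\psi(x+y)\le\psi(x)\psi(y)$.
\item[(ii)] The function $\Omega$ is non-decreasing, $s$ is concave, and $s'(x)\to\gamma-\frac12$. For all $x>0$,
\[
\Omega(x)\le x\le\Psi(x)\qquad\text{and}\qquad\psi\big(x-\tfrac12\Omega(x)\big)\ge\psi(x)/e .
\]
\item[(iii)] Every interval of length $t$ has $\Lambda$-measure at most $t+1$. For all $z\ge0$ and $t\ge1$,
\[
\int_{|y-z|\le t}\psi(|y-z|)\,\Lambda(dy)\le C\Psi(t),\qquad
\int_{y\ge z}\psi(y-z)e^{-y/2}\,\Lambda(dy)\le Ce^{-z/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:defs}, $(\log\psi)'(x)=f'(\Phi^{-1}(x))-\frac12$ almost everywhere.

(ii) We have
\[
\Omega(x)=\int_0^x\frac{\psi(x-t)}{\psi(x)}\,dt .
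\]
The integrand is at most one, and by (i) it is non-decreasing in $x$. So $\Omega$ is non-decreasing, $\Omega(x)\le x$, and $s$ is concave. Also $\Psi(x)\ge x$ because $\psi\ge1$. From $\psi(x-1)\le\Psi(x)\le x\psi(x)$ we get $s(x)/x\to\gamma-\frac12$, and by concavity $s'$ has the same limit.

Almost everywhere $\Omega'=1-\Omega\,(\log\psi)'$. Hence $\Omega'\le1$ and $(\log\psi)'\le1/\Omega$. On $[x-\frac12\Omega(x),x]$ we thus have $\Omega\ge\frac12\Omega(x)$ and $(\log\psi)'\le2/\Omega(x)$. Integrating gives the last claim.

(iii) The first claim is the usual bound on harmonic sums. For the other two, split the domain into unit intervals and use (i).
\end{proof}

We next count the steps of the moving boundary. Fix $\kappa>0$, let $\sigma:=\log(\kappa\Psi)$, and choose $x_\kappa\ge x_0$ with $\sigma(x_\kappa)\ge1$. On $[x_\kappa,\infty)$ the function $x-2\sigma(x)$ increases strictly to infinity. We can therefore define, for $x\ge x_\kappa$, two increasing maps $H$ and $F$ by
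\begin{equation}\label{eq:maps}
H(x):=x+2\sigma(x),\qquad F(x)-2\sigma(F(x))=x+2\sigma(x).
\end{equation}
The second relation says that $z=F(x)$ solves $e^{(z-x)/2}=\kappa^2\Psi(x)\Psi(z)$. Let
\[
T(x):=\int_{x_\kappa}^x\frac{\theta(s'(y))}{2\sigma(y)}\,dy .
\]

\begin{lemma}\label{lem:clock}
There is a constant $C_1$ such that, for $x\ge x_\kappa$,
\[
T(H(x))-T(x)\le1\qquad\text{and}\qquad\big|T(F(x))-T(x)-2\big|\le C_1\big(s'(x)-s'(F(x))\big).
\]
Moreover, $T(\log n)=\frac12D_n+O(R_n)$ as $n\to\infty$, with an implied constant depending on $f$, $\kappa$ and $x_\kappa$.
\end{lemma}

\begin{proof}
The first bound holds because $\theta\le1$ and $\sigma$ is increasing.

For the second, let $z=F(x)$ and $\delta=s'(x)-s'(z)$. Let $\bar\sigma$ be the affine function that agrees with $\sigma$ at $x$ and $z$, and let $\eta\in[s'(z),s'(x)]$ be its slope. Since $z-x=2\sigma(x)+2\sigma(z)$, we have $\sigma(z)/\sigma(x)=(1+2\eta)/(1-2\eta)$. Therefore
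\begin{equation}\label{eq:chord}
\int_x^z\frac{\theta(\eta)}{2\bar\sigma(y)}\,dy=\frac{\theta(\eta)}{2\eta}\log\frac{1+2\eta}{1-2\eta}=2 .
\end{equation}
As $\eta\le s'(x_0)<\frac12$, we also have $z-x\le C\sigma(x)$. Concavity gives
\[
0\le\sigma-\bar\sigma\le\delta(z-x)\le C\delta\bar\sigma\qquad\text{on }[x,z].
\]
The function $\theta$ is Lipschitz and bounded away from zero on $[0,s'(x_0)]$. So the integrand of $T$ equals the integrand in \eqref{eq:chord} times $1+O(\delta)$, which proves the second bound.

Finally, $|1/\sigma-1/s|=O(s^{-2})$ on $[x_\kappa,\infty)$, and $R_n$ is bounded away from zero for large $n$.
\end{proof}

\section{Neighbourhoods under a moving boundary}\label{sec:moving}

\subsection{Proof of Proposition~\ref{pro:lower}}

We use \eqref{eq:maps} with a large constant $\kappa\ge1$, chosen in Lemma~\ref{lem:super}. Given $\ell_0\ge x_\kappa$, define the boundaries
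\[
\ell_1:=H(\ell_0),\qquad\ell_{i+2}:=\max\{H(\ell_{i+1}),F(\ell_i)\}\quad\text{for }i\ge0 .
\]
For all $i\ge0$ they satisfy
\begin{equation}\label{eq:gaps}
\ell_{i+1}-\ell_i\ge2\sigma(\ell_i),\qquad\ell_{i+2}-\ell_i\ge2\sigma(\ell_i)+2\sigma(\ell_{i+2}).
\end{equation}
Our test functions have one bump at each end of the interval $[0,\ell_i]$. They are
\[
\varphi_i(x):=A_i\,\psi(x)+B_i\,\psi(\ell_{i+1}-x),\qquad
A_i:=\kappa^2\Psi(\ell_{i+2})e^{-\ell_{i+2}/2},\qquad B_i:=\kappa e^{-\ell_{i+1}/2}.
\]

\begin{lemma}\label{lem:super}
There is $\kappa$, depending only on $f$, such that for all large $\ell_0$, all $n$, all $i\ge0$ and all $x\in[0,\ell_i]$,
\[
C_0\int_{y\le\ell_{i+1}}\psi(|x-y|)\,\varphi_{i+1}(y)\,\Lambda(dy)
+C_0\int_{y>\ell_{i+1}}\psi(y-x)\,e^{-y/2}\,\Lambda(dy)\le\varphi_i(x).
\]
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $\kappa$. We split the first integral into four parts, according to the two summands of $\varphi_{i+1}$ and the sign of $y-x$. Lemma~\ref{lem:growth} is used throughout.
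\smallskip

\emph{The summand with $B_{i+1}$, for $y\le x$.} Here $\psi(x-y)\le\psi(x)$, so the contribution is at most
\[
CB_{i+1}\Psi(\ell_{i+2})\,\psi(x)=\frac C\kappa A_i\,\psi(x).
\]

\emph{The summand with $A_{i+1}$, for $y>x$.} Here $\psi(y-x)\le\psi(\ell_{i+1}-x)$. By the second inequality in \eqref{eq:gaps}, the contribution is at most
\[
CA_{i+1}\Psi(\ell_{i+1})\,\psi(\ell_{i+1}-x)\le\frac C\kappa B_i\,\psi(\ell_{i+1}-x).
\]

\emph{The summand with $A_{i+1}$, for $y\le x$.} The contribution is at most $CA_{i+1}\Psi(\ell_i)\psi(x)$. Put $\eta=s'(\ell_{i+2})<\frac12$. Concavity and \eqref{eq:gaps} give
\[
\log\frac{A_i}{A_{i+1}}\ge\big(\tfrac12-\eta\big)(\ell_{i+3}-\ell_{i+2})\ge(1-2\eta)\,\sigma(\ell_{i+2})
\]
and
\[
\sigma(\ell_{i+2})-\sigma(\ell_i)\ge\eta\,(\ell_{i+2}-\ell_i)\ge2\eta\,\sigma(\ell_{i+2}).
\]
Together these show that $A_i/A_{i+1}\ge e^{\sigma(\ell_i)}=\kappa\Psi(\ell_i)$. So the contribution is at most $\frac C\kappa A_i\psi(x)$.
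\smallskip

\emph{The summand with $B_{i+1}$, for $y>x$.} Let $t=\ell_{i+2}-\ell_{i+1}$. If $y-x\ge t$, then $\psi(\ell_{i+2}-y)\le\psi(\ell_{i+1}-x)$. If $y-x<t$, then the pairs $(y-x,\ell_{i+2}-y)$ and $(t,\ell_{i+1}-x)$ have the same sum, and $y-x$ is the smallest of the four numbers. In that case concavity of $\log\psi$ gives
\[
\psi(y-x)\,\psi(\ell_{i+2}-y)\le\psi(t)\,\psi(\ell_{i+1}-x).
\]
Since $B_{i+1}=e^{-t/2}B_i$, the contribution is at most
\[
CB_i\,\psi(\ell_{i+1}-x)\,\Big(e^{-t/2}\Psi(\ell_{i+1})+(t+1)\psi(t)e^{-t/2}\Big).
\]
The first term in the bracket is at most $1/\kappa$ by \eqref{eq:gaps}. The second tends to zero as $t\to\infty$. As $t\ge2\sigma(\ell_0)$, it is also at most $1/\kappa$ when $\ell_0$ is large.
\smallskip

For the second integral of the lemma we use $\psi(y-x)\le\psi(\ell_{i+1}-x)\psi(y-\ell_{i+1})$. This bounds it by
\[
Ce^{-\ell_{i+1}/2}\psi(\ell_{i+1}-x)=\frac C\kappa B_i\,\psi(\ell_{i+1}-x).
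\]
The five bounds add up to at most $\frac C\kappa\varphi_i(x)$, and it remains to choose $\kappa\ge C_0C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Call a sequence of vertices $(v_0,\dots,v_i)$ \emph{admissible} if $x_{v_j}\le\ell_j$ for all $j\le i$. For $w\in[n]$ let
\[
N_i(w):=\frac1n\sum\;\prod_{j=1}^iC_0\,q(v_{j-1},v_j),
\]
where the sum runs over admissible sequences with $v_i=w$. Put
\[
\Theta_i:=\sum_{w\colon x_w\le\ell_i}N_i(w)\,a_w\,\varphi_i(x_w),\qquad
E_i:=\sum_wN_i(w)\sum_{w'\colon x_{w'}>\ell_{i+1}}C_0\,q(w,w').
\]
For any function $h$ we have
\[
\sum_{w'}q(w,w')\,a_{w'}\,h(x_{w'})=a_w\int\psi(|x_w-y|)\,h(y)\,\Lambda(dy).
\]
Lemma~\ref{lem:super} thus gives $\Theta_{i+1}+E_i\le\Theta_i$. It follows that $\Theta_i\le\Theta_0$ for all $i$, and that $\sum_iE_i\le\Theta_0$. By Lemma~\ref{lem:growth}\,(iii),
\[
\Theta_0=\int_{x\le\ell_0}e^{-x/2}\varphi_0(x)\,\Lambda(dx)\le C\big(A_0+B_0\psi(\ell_1)\big).
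\]
The right-hand side does not depend on $n$, and it tends to zero as $\ell_0\to\infty$.
\smallskip

Say that a vertex \emph{escapes} if some self-avoiding path in $\graph_n$ starting from it is not admissible. Considering a shortest such path, we obtain from Proposition~\ref{pro:compare}\,(a) that
\[
\P(V\text{ escapes})\le\P(x_V>\ell_0)+\sum_iE_i\le e^{-\ell_0}+\Theta_0 .
\]

Let $k$ be the largest integer with $\ell_{k+2}\le\log n$. Suppose that neither $V$ nor $W$ escapes and that $1\le\dist_n(V,W)\le2k$. A shortest path between them then consists of an admissible path of length $i$ from $V$, an edge, and an admissible path of length $i'\in\{i,i+1\}$ from $W$, where $i'\le k$. We have $\psi(|x-x'|)\le\psi(x)\psi(x')$ and $\psi\le\varphi_i/A_i\le e^{\ell_{i+2}/2}\varphi_i$. So the expected number of such paths is at most
\[
\sum_{i,i'}\sum_{w,w'}N_i(w)\,C_0\,q(w,w')\,N_{i'}(w')
\le\frac{C_0\Theta_0^2}n\sum_{i,i'}e^{(\ell_{i+2}+\ell_{i'+2})/2}\le C\Theta_0^2 .
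\]
The last step uses $\ell_{i+1}-\ell_i\ge2$. Altogether,
\[
\P\big(\dist_n(V,W)\le2k\big)\le\frac1n+2e^{-\ell_0}+2\Theta_0+C\Theta_0^2 .
\]
This is at most $\eps$ for large $n$ once $\ell_0=\ell_0(\eps)$ is large.
\smallskip

It remains to estimate $k$. By Lemma~\ref{lem:clock}, and because $s'$ is non-increasing, the function $T+C_1s'$ increases by at most one under $H$ and by at most two under $F$. Induction gives $T(\ell_i)\le T(\ell_0)+i+C$. Since $\ell_{k+3}>\log n$, we conclude that
\[
2k\ge2T(\log n)-2T(\ell_0)-C\ge D_n-CR_n-C_\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pro:ball}}

The event in question is increasing. We may therefore work in the graph on $\mathcal A$ with independent edges from Proposition~\ref{pro:compare}\,(b).
\smallskip

\emph{The windows.} We now use \eqref{eq:maps} with $\kappa:=c_0/(64e)$, and choose $x_\kappa$ so large that $\kappa\Psi(x_\kappa)\ge200$. Let $L_0:=\log n-\log\log n$, and define $L_{j+1}:=F^{-1}(L_j)$ as long as $L_j\ge F(x_\kappa)$. The sequence stops at an index $J$ with $x_\kappa\le L_J<F(x_\kappa)$. Summing the second estimate of Lemma~\ref{lem:clock} along the sequence gives
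\begin{equation}\label{eq:J}
2J+1\le T(\log n)+C\le\tfrac12D_n+CR_n .
\end{equation}
Abbreviate $\psi_j=\psi(L_j)$, $\Psi_j=\Psi(L_j)$ and $\Omega_j=\Omega(L_j)$. Then $2\le\Omega_{j+1}\le\Omega_j\le L_j$ and
\begin{equation}\label{eq:rec}
e^{(L_j-L_{j+1})/2}=\kappa^2\Psi_j\Psi_{j+1}.
\end{equation}
In particular $L_j-L_{j+1}\ge1$, so that $\sum_je^{L_j}/n\le C/\log n$.

Define the young and old \emph{windows}
\[
I_j:=\{v\in\mathcal A\colon x_v\le\tfrac14\Omega_j\},\qquad
I_j':=\{v\in\mathcal A\colon L_j-\tfrac14\Omega_j\le x_v\le L_j\}.
\]
By Lemma~\ref{lem:growth}\,(ii),
\begin{equation}\label{eq:qlow}
q(u,v)\ge\frac{\psi_j\,a_ua_v}{en}\qquad\text{whenever }x_u\le\tfrac14\Omega_j\text{ and }x_v\ge L_j-\tfrac14\Omega_j .
\end{equation}
The sum of $1/v$ over $I_j$, or over $I_j'$, has mean at least $\frac18\Omega_j-o(1)$ and variance at most $2e^{L_j}/n$. By Chebyshev's inequality and a union bound, with high probability
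\begin{equation}\label{eq:windows}
\sum_{v\in I_j}\frac1v\ge\frac{\Omega_j}{12}\qquad\text{and}\qquad\sum_{v\in I'_j}\frac1v\ge\frac{\Omega_j}{12}\qquad\text{for all }j\le J .
\end{equation}
Also, $o:=\min\mathcal A$ is at most $\sqrt{\log n}$ with high probability. Then $x_o>L_0$, so $o$ lies in no window. We condition on a set $\mathcal A$ with these properties.
\smallskip

\emph{The exploration.} Starting from $\{o\}$, we select disjoint sets $Y_0,O_0,Y_1,O_1,\dots,Y_J$ in this order, with $Y_j\subseteq I_j$ and $O_j\subseteq I_j'$. Their \emph{target scores} are, respectively,
\[
m_j:=\frac{ne^{-L_j/2}}{\psi_j}\qquad\text{and}\qquad m_j':=\kappa\Psi_jm_j=\kappa\,\Omega_j\,ne^{-L_j/2}.
\]
By \eqref{eq:rec},
\begin{equation}\label{eq:targets}
\frac{\psi_jm_j'}n=\frac{e^{-L_{j+1}/2}}{\kappa\Psi_{j+1}},\qquad m_{j+1}=\kappa\,\psi_j\,\Omega_{j+1}\,m_j' .
\end{equation}
As $\psi_j\Omega_{j+1}\ge\Psi_{j+1}$, each target is at least twice the preceding one.

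In each step we reveal the edges between the most recently selected set and the unselected vertices of the next window. Among the neighbours found, we select vertices one at a time until the target score is reached. If this is impossible, the step \emph{fails}. No pair of vertices is examined twice, so the edges revealed in a step are independent of the past.
\smallskip

\emph{One step.} Suppose that the most recent set $B$ has score at least $m$. Suppose also that the set $I$ of unselected vertices in the next window satisfies, for some numbers $\psi_*$ and $\Omega_*$,
\begin{itemize}
\item[(1)] $q(u,v)\ge\psi_*a_ua_v/(en)$ for $u\in B$ and $v\in I$;
\item[(2)] $\psi_*ma_v\le en$ for $v\in I$;
\item[(3)] $\sum_{v\in I}1/v\ge\Omega_*/16$.
\end{itemize}
The vertices $v\in I$ are adjacent to $B$ independently, each with probability at least
\[
1-\exp\Big(-\frac{c_0\psi_*ma_v}{en}\Big)\ge\frac{c_0\psi_*ma_v}{2en}.
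\]
Since $a_v^2/n=1/v$, the total score of the neighbours has mean at least $2\kappa\psi_*\Omega_*m$. Its variance is at most the mean times $\max_{v\in I}a_v$. By Chebyshev's inequality,
\begin{equation}\label{eq:step}
\P\big(\text{the neighbours have score less than }\kappa\psi_*\Omega_*m\big)\le\frac{2\max_{v\in I}a_v}{\kappa\psi_*\Omega_*m}.
\end{equation}

\emph{Verification of (1)--(3).} In all steps (1) follows from \eqref{eq:qlow}.

For the step from $\{o\}$ to $Y_0$ take $m=a_o$, $\psi_*=\psi_0$ and $\Omega_*=\Omega_0$. Then (2) follows from (1) and $q\le1$, and (3) follows from \eqref{eq:windows}. For large $n$ we have
\[
\kappa\Psi_0a_o\ge\kappa L_0\sqrt n\,(\log n)^{-1/4}\ge\sqrt{n\log n}\ge m_0 .
\]
All scores in $I_0$ are at most $n^{1/8}$, so by \eqref{eq:step} this step fails with probability $o(1)$.

In later steps we must account for the vertices already selected. Each of $Y_j$ and $O_j$ exceeds its target by at most $e^{L_j/2}$. So if the most recent target is $m$, the selected vertices other than $o$ have total score at most $2m+Ce^{L_0/2}$. In a window whose scores are at most $a_*\le e^{L_0/2}$, they contribute at most
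\begin{equation}\label{eq:depletion}
\frac{a_*}n\big(2m+Ce^{L_0/2}\big)\le\frac{2ma_*}n+\frac C{\log n}
\end{equation}
to the sum of $1/v$.

For the step from $Y_j$ to $O_j$ take $m=m_j$, $\psi_*=\psi_j$, $\Omega_*=\Omega_j$ and $a_*=e^{L_j/2}$. Then $\psi_*ma_*=n$, which gives (2). Moreover $2ma_*/n=2\Omega_j/\Psi_j\le\Omega_j/100$, so (3) follows from \eqref{eq:windows} and \eqref{eq:depletion}. The score $\kappa\psi_*\Omega_*m$ equals the target $m_j'$.

For the step from $O_j$ to $Y_{j+1}$ take $m=m_j'$, $\psi_*=\psi_j$, $\Omega_*=\Omega_{j+1}$ and $a_*=e^{L_{j+1}/8}$. By \eqref{eq:targets}, $\psi_*ma_*/n\le1/200$. This gives (2), and also $2ma_*/n\le\Omega_{j+1}/100$, from which (3) follows as before. The score $\kappa\psi_*\Omega_*m$ equals the target $m_{j+1}$.
\smallskip

\emph{Conclusion.} By \eqref{eq:step}, each of the last two steps fails with probability at most $2e^{L_j/2}/m_j'\le Ce^{L_j}/n$. These bounds sum to $O(1/\log n)$, so with high probability no step fails. As $L_J$ is bounded, the set $Y_J$ then has score at least $m_J\ge cn$, and its elements have bounded scores. Hence $|Y_J|\ge cn$. Every element of $Y_J$ is within distance $2J+1$ of $o$, and \eqref{eq:J} completes the proof.\qed

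\section{Approximation by independent edges}\label{sec:comparison}

In this section we prove Proposition~\ref{pro:compare}. Estimates similar to part (a) are derived in \cite{DMM17} for the rules \eqref{eq:DMM}. For general rules we use the standard product martingales of a birth process.

Let $(\xi_{v,t})$ be independent and uniform on $[0,1]$. We realise the network by inserting the edge from $t+1$ to $v$ if and only if $\xi_{v,t}\le f(Z[v,t])/t$. The processes $Z[v,\cdot]$ are independent for different $v$. Fix $v$, write $Z_t=Z[v,t]$, and let $\mathcal F_t$ be generated by $Z_v,\dots,Z_t$. The function $g(x):=f(0)e^{x/2}\psi(x)$ satisfies
\begin{equation}\label{eq:g}
f(k)=g(\Phi(k)),\qquad\frac{g(\log(w/v))}w=f(0)\,q(v,w)\quad\text{for }w>v,
\end{equation}
and the slope of $\log g$ lies in $[\frac12,1)$.

For $\lambda\in\{-f(0)/2,1,2\}$ let $h_\lambda(k):=\prod_{i<k}(1+\lambda/f(i))$. Then $\E[h_\lambda(Z_{t+1})\,|\,\mathcal F_t]=(1+\lambda/t)\,h_\lambda(Z_t)$. Hence
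\[
M_t^\lambda:=h_\lambda(Z_t)\prod_{r=v}^{t-1}(1+\lambda/r)^{-1},\qquad t\ge v,
\]
is a positive martingale started from one. We have $f(i)\ge f(0)+i/2$, so $\sum_if(i)^{-2}<\infty$. Also $\sum_{i<k}1/f(i)$ differs from $\Phi(k)$ by at most $1/f(0)$. Therefore, uniformly in $k$ and in $t\ge v\ge1$,
\begin{equation}\label{eq:mart}
h_\lambda(k)\asymp e^{\lambda\Phi(k)}\qquad\text{and}\qquad M_t^\lambda\asymp\Big(\frac vt\,e^{\Phi(Z_t)}\Big)^\lambda .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:compare}\,(a)]
For $w>v$ let $X_w:=\frac vw\,e^{\Phi(Z_{w-1})}$, and write $w\to v$ if the edge from $w$ to $v$ is present. Since $g(y)\le g(x)(1+e^{y-x})$ for all $x,y\ge0$, equation \eqref{eq:g} gives
\[
\P(w\to v\,|\,\mathcal F_{w-1})=\frac{f(Z_{w-1})}{w-1}\le2\,q(v,w)\,(1+X_w).
\]
By \eqref{eq:mart} with $\lambda=2$ we have $\E[X_w^2]\le C$. Hence $\P(w\to v)\le Cq(v,w)$.

Now let $w'>w$. By \eqref{eq:mart} with $\lambda=1$, and because $\Phi(Z_w)\le\Phi(Z_{w-1})+1/f(0)$, we have $\E[X_{w'}\,|\,\mathcal F_w]\le CX_w$. Consequently,
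\[
\P(w\to v,\,w'\to v)\le Cq(v,w')\,\E\big[\mathbf 1_{\{w\to v\}}(1+X_w)\big]
\le Cq(v,w')\,q(v,w)\,\E\big[(1+X_w)^2\big].
\]
The last expectation is bounded. In a self-avoiding path each vertex is the older endpoint of at most two edges, and edges with different older endpoints are independent. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:compare}\,(b)]
Take $\lambda=-f(0)/2$. By Doob's maximal inequality, $\sup_tM^\lambda_t\le2$ with probability at least $\frac12$. In view of \eqref{eq:mart}, there is a constant $C_2$ such that the event
\[
\mathcal E_v:=\big\{\Phi(Z_t)\ge\log(t/v)-C_2\text{ for all }v\le t\le n\big\}
\]
has probability at least $\frac12$. Let $\mathcal A:=\{v\colon\mathcal E_v\text{ occurs}\}$. The events $\mathcal E_v$ are independent.

By \eqref{eq:g} there is $c_0\in(0,1]$ such that, on $\mathcal E_v$, we have $f(Z_t)/t\ge c_0\,q(v,t+1)$ for all $v\le t<n$. On this event the indicators of the edges pointing to $v$ are therefore at least as large as the variables
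\[
\chi_t:=\mathbf 1\{\xi_{v,t}\le c_0\,q(v,t+1)\},\qquad v\le t<n .
\]
Unconditionally, the $\chi_t$ are independent Bernoulli variables with the required parameters.

Since $f$ is non-decreasing, induction on $t$ shows that $Z_t$ is a non-increasing function of $(\xi_{v,r})_r$. The same is then true of the indicator of $\mathcal E_v$, and of any increasing function of $(\chi_t)_t$. Harris's inequality~\cite{Harris} states that two bounded non-increasing functions of independent random variables have nonnegative covariance. So the law of $(\chi_t)_t$ given $\mathcal E_v$ stochastically dominates its unconditional law. Given $\mathcal A$, the families $(\xi_{v,t})_t$ remain independent for different $v$, and the claim follows.
\end{proof}

\section{Critical attachment rules}\label{sec:critical}

In this section $\gamma=\frac12$. Note that $\mu_{\ge k}=1/h_1(k)$. By \eqref{eq:mart} and the substitution $y=\Phi(u)$ in the definition of $\Psi$,
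\begin{equation}\label{eq:SPsi}
\mu_{\ge k}\asymp e^{-\Phi(k)},\qquad\Psi(\Phi(z))=\frac1{f(0)}\int_0^ze^{-\Phi(u)/2}\,du\asymp S_{\lfloor z\rfloor}\qquad\text{for }z\ge1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:crit}}

Since $s'(x)\to0$, we have $\theta(s'(x))\to1$. Theorem~\ref{thm:main} thus gives
\[
\dist_n(V_n,W_n)\sim\int_{x_0}^{\log n}\frac{dx}{s(x)},
\]
and this integral diverges as $n\to\infty$. Substitute $x=\Phi(z)$. We have $f(z)\sim z/2$, and \eqref{eq:SPsi} gives $s(\Phi(z))\sim\log S_{\lfloor z\rfloor}$. So the integral is asymptotic to
\[
2\sum_{1\le k\le z_n}\frac1{k\log S_k},\qquad z_n:=\Phi^{-1}(\log n).
\]
From $\Phi(z)\sim2\log z$ we get $z_n=n^{1/2+o(1)}$. As $S_k$ is increasing, the terms with $n^{1/2-\delta}<k\le n^{1/2+\delta}$ contribute at most $O(\delta)$ times the sum of the earlier terms. We may therefore replace $z_n$ by $\sqrt n$.\qed

\subsection{Proofs of the corollaries}

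\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We have
\[
\frac1{2f(i)}=\frac1i-\frac{\alpha+o(1)}{i\,\varpi(i)},
\]
so \eqref{eq:SPsi} gives
\[
\log\big(k\sqrt{\mu_{\ge k}}\big)=(\alpha+o(1))\sum_{3\le i\le k}\frac1{i\,\varpi(i)} .
\]
In the three cases, $\log S_k$ is therefore asymptotic to
\[
(1+\alpha)\log\log k,\qquad\frac\alpha{1-\beta}(\log k)^{1-\beta},\qquad\frac{\alpha\log k}{\log\log k},
\]
respectively. Inserting these into Theorem~\ref{thm:crit} yields the three formulas. By \eqref{eq:SPsi}, $s(x)\asymp x^{1-\beta}$ in case (b) and $s(x)\asymp x/\log x$ in case (c). Tightness now follows from Corollary~\ref{cor:tight}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scales}]
Replace $r(x)$ by $\min\{r(x),x/4\}$, which changes it only on a bounded interval. Define $\tilde f$ on $[0,\infty)$ by
\[
\tilde f\Big(\int_0^xe^{y/2+r(y)}\,dy\Big)=e^{x/2+r(x)} .
\]
Then $\tilde f(0)=1$. The slope of $\tilde f$ at the displayed point is $\frac12+r'(x)$, which is at most $\frac34$ and decreases to $\frac12$. So the restriction of $\tilde f$ to $\N_0$ is an attachment rule with $\gamma=\frac12$.

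Let $\tilde\Phi(z)=\int_0^zdu/\tilde f(u)$. This function differs from $\Phi$ by a bounded amount, and $\tilde f(z)=e^{x/2+r(x)}$ for $x=\tilde\Phi(z)$. By \eqref{eq:SPsi},
\[
S_k\asymp\int_0^ke^{-\tilde\Phi(u)/2}\,du=\int_0^{\tilde\Phi(k)}e^{r(x)}\,dx .
\]
Since $r$ is concave and $r(x)/\log x\to\infty$, it follows that $\log S_k\sim r(\tilde\Phi(k))\sim r(2\log k)$. Theorem~\ref{thm:crit} and the substitution $x=2\log k$ complete the proof.
\end{proof}

\end{document}
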